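\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Gh}{\widehat{\mathbb{G}}}
\newcommand{\linf}{\ell^\infty(\widehat{\mathbb{G}})}
\newcommand{\poisson}{\mathrm{H}^\infty(\widehat{\mathbb{G}},\mu)}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\deh}{\hat{\Delta}}
\newcommand{\PI}{\Theta_\mu}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
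\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Irred}{\operatorname{Irred}}

\begin{document}

\begin{center}
{\LARGE\bf Poisson boundary of the dual of $A_u(F)$: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Vaes and Vander Vennet that describes the Poisson boundary of the dual of $A_u(F)$ as a direct integral of ITPFI factors. The proof rests on the fusion rules and on martingale convergence, and needs no estimates on intertwiners.
\end{abstract}

\section{Introduction and statement of the theorem}

In \cite{Iz}, Izumi attached a Poisson boundary to a random walk on a discrete quantum group, and found the Podle\'s sphere in the case of the dual of $\mathrm{SU}_q(2)$. The duals of other $q$-deformations were treated in \cite{INT,Tom}, and those of the free orthogonal quantum groups in \cite{VVV-Ao,VaVe}. In these examples, all bounded central harmonic elements are scalar.

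This fails for the free unitary quantum groups $A_u(F)$ of \cite{VDW}, whose irreducible representations are the vertices of a binary tree. Vaes and Vander Vennet \cite{VVV} proved that the Poisson boundary is then a field of infinite tensor products over the ends of the tree. They first build a C$^*$-algebraic compactification of the dual and solve the Dirichlet problem for it. Both steps depend on the approximate intertwining relations of \cite{VaVe}. Surjectivity of the Poisson integral is then derived from the Martin boundary theorem of Picardello and Woess \cite{PiWo} and from a study of matrix valued limits along sample paths. The compactification was later identified with the Martin compactification in \cite{MaNe}, using the same estimates, and its boundary was studied as a topological boundary action in \cite{HHN,ASV}.

We prove the theorem of \cite{VVV} without this compactification. Wherever a word repeats a letter, the corresponding representation splits \emph{exactly} as a tensor product, and almost every end has infinitely many such places. We only ever cut words at these places. The approximate intertwining relations are then replaced by identities (Lemma \ref{lem.exact}), and the generators of the boundary algebra are harmonic outside a finite set (Lemma \ref{lem.bimodule}). Multiplicativity of the Poisson integral follows by summing a geometric series, and surjectivity by a computation with matrix units.

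All that is needed about the classical random walk is proved in Section \ref{sec.classical}, without Martin boundary theory. This includes the non-atomicity of the harmonic measure. In \cite{VVV}, atoms are excluded at eventually alternating words, while the general case is referred to a computation in \cite{thesis} and a more conceptual argument is asked for \cite[Remark 2.5]{VVV}.

Two ingredients are taken over from \cite{VVV}, and we include their proofs. One is the comparison of quantum dimensions with the dimensions for $A_u(I_2)$, used there to prove transience along the lines of \cite[Theorem 2.6]{NT}. The other is Lemma \ref{lem.spectral} on spectral subspaces. Spectral subspaces also serve in \cite{MaNe} to pass to scalar problems on branches of the tree. We make no claim on the further results of \cite{VVV}, such as solidity, for which the compactification is used.

We now fix the setting. Let $\G$ be a compact quantum group \cite{Wor}. For $x \in \Irred(\G)$, let $U^x$ be a representative on the Hilbert space $H_x$, with Woronowicz matrix $Q_x$ and quantum dimension $d(x) = \Tr(Q_x)$. The faithful state $\psi_x = d(x)^{-1}\Tr(Q_x \,\cdot\,)$ on $\cL(H_x)$ is invariant under the action $\Ad U^x : A \mapsto U^x (A \ot 1)(U^x)^*$. The tensor product of representations $U,V$ is $U_{13}V_{23}$.

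The algebra $\linf$ consists of the bounded families $a = (a_x)_x$ with $a_x \in \cL(H_x)$. Its minimal central projections are denoted by $p_x$. Its comultiplication is determined by $\deh(a)_{x,y} S = S a_z$ for all intertwiners $S : H_z \to H_x \ot H_y$. We put $\bV = \bigoplus_x U^x$. A probability measure $\mu$ on $\Irred(\G)$ gives the state $\psi_\mu = \sum_x \mu(x)\psi_x$ and the Markov operator
$$P = (\id \ot \psi_\mu)\deh : \linf \to \linf \; .$$
The operator $P$ commutes with the adjoint action $\Ad \bV$, satisfies $\deh P = (\id \ot P)\deh$, and preserves the center $\ell^\infty(\Irred(\G))$. On the center, it defines a Markov chain with $n$-step transition probabilities $p_n(x,y)$. One has $P^n = (\id \ot \psi_{\mu^{*n}})\deh$, where $\mu^{*n} = p_n(\eps,\cdot\,)$ and $\eps$ is the trivial representation. See \cite{Iz,NT} for these facts. The measure $\mu$ is \emph{generating} if the chain is irreducible.

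\begin{definition}[Izumi \cite{Iz}]
For generating $\mu$, the \emph{Poisson boundary} $\poisson$ is the space of all $a \in \linf$ with $P(a) = a$. It is a von Neumann algebra for the product $a \cdot b = \lim_n P^n(ab)$ (strong$^*$ limit), with the involution and the $\sigma$-weak topology of $\linf$. The maps $\deh$ and $\Ad \bV$ restrict to actions $\al_{\Gh}$ of $\Gh$ and $\al_\G$ of $\G$ on $\poisson$.
\end{definition}

From now on, $\G = A_u(F)$ with $F \in \GL(N,\mathbb{C})$ and $N \geq 2$. This is the universal compact quantum group with an $N$-dimensional unitary representation $U$ for which $F \overline{U} F^{-1}$ is unitary as well. Banica \cite[Th\'eor\`eme 1]{Ba} showed that $\Irred(\G)$ is the set $I$ of finite words in two letters $\al,\be$, where $\al$ is the class of $U$ and $\eps$ is the empty word. The contragredient $\overline{x}$ is obtained by reversing $x$ and exchanging the two letters, and
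\begin{equation}\label{eq.fusion}
x \ot y \cong \bigoplus_{x = x_0 t, \; y = \overline{t} y_0} x_0 y_0 \; .
\end{equation}
There are no multiplicities. For $s \subset x \ot y$, we can therefore put $\deh_{x \ot y,s}(A) = VAV^*$, where $V : H_s \to H_x \ot H_y$ is any isometric intertwiner. Then $\deh(a)_{x,y} = \sum_{s \subset x \ot y} \deh_{x \ot y,s}(a_s)$.

Let $|x|$ be the length of $x$ and let $\partial I$ be the compact space of infinite words. For $y \in I \setminus \{\eps\}$ and $z \in I \cup \partial I$, we write $yz = y \ot z$ if $z$ is empty or begins with the last letter of $y$. We then call $y$ a \emph{head} of $yz$. Let $\partial_0 I$ be the set of infinite words with infinitely many heads, that is, the words $\xi = x_1 \ot x_2 \ot \cdots$ with all $x_k \in I \setminus \{\eps\}$. Its complement in $\partial I$ is the countable set of eventually alternating words. To $\xi \in \partial_0 I$ corresponds the ITPFI factor
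$$(M_\xi,\om_\xi) = \bigotimes_{k=1}^\infty (\cL(H_{x_k}),\psi_{x_k}) \; ,$$
with the infinite tensor product $\be^\xi_\G$ of the actions $\Ad U^{x_k}$.

\begin{theorem}[{Vaes and Vander Vennet \cite[Theorem 1.3]{VVV}}]\label{thm.main}
Assume that $F$ is not a scalar multiple of a unitary $2 \times 2$ matrix, and let $\mu$ be a generating probability measure on $I$ with finite support. The Markov chain started at $\eps$ converges almost surely to a point of $\partial I$, whose law $\nu_\eps$ is non-atomic. The factors $M_\xi$ form a measurable field. Put
$$(M,\om_\infty) = \int^\oplus_{\partial I} (M_\xi,\om_\xi) \; d\nu_\eps(\xi) \; .$$
\begin{itemize}
\item There is an action $\be_{\Gh} : M \to \linf \ovt M$ given by
\begin{equation}\label{eq.action}
\be_{\Gh}(a)_{x,yz} = \sum_{s \subset x \ot y} (\deh_{x \ot y,s} \ot \id)(a_{sz}) \in \cL(H_x) \ot \cL(H_y) \ot M_z
\end{equation}
for $x \in I$ and $yz = y \ot z \in \partial_0 I$ with $|y| > |x|$.
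\item The actions $\be^\xi_\G$ integrate to an action $\be_\G$ of $\G$ on $M$.
\item The Poisson integral $\PI = (\id \ot \om_\infty)\be_{\Gh}$ is a $*$-isomorphism of $M$ onto $\poisson$. It carries $\be_{\Gh}$ to $\al_{\Gh}$ and $\be_\G$ to $\al_\G$.
\end{itemize}
\end{theorem}

\subsection*{Further notation and standard facts}

The hypotheses of Theorem \ref{thm.main} are in force throughout. We put $R = \max \{|s| \mid s \in \supp \mu\}$. The word formed by the first $m$ letters of $\xi$ is denoted by $[\xi]_m$.

Each word $x \neq \eps$ is uniquely of the form $x_1 \ot \cdots \ot x_k$ with non-empty alternating words $x_i$. We choose $U^x$ to be the tensor product of the $U^{x_i}$. Then $U^{y \ot z}$ is equal to the tensor product of $U^y$ and $U^z$, and $\psi_{y \ot z} = \psi_y \ot \psi_z$. Consequently, $(M_\xi,\om_\xi)$ does not depend on the decomposition of $\xi$, and $M_{y \ot z} = \cL(H_y) \ot M_z$ for $z \in \partial_0 I$. Put
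$$W_y = \{\xi \in \partial_0 I \mid y \text{ is a head of } \xi\} \; .$$
For every $k$, the set $\partial_0 I$ is a disjoint union of sets $W_y$ with $|y| > k$: sort the words by their shortest head of length greater than $k$.

The hypothesis on $F$ means that $d(\al) = q + q^{-1}$ with $0 < q < 1$. By \eqref{eq.fusion} and induction, an alternating word of length $m$ has quantum dimension
$$[m+1]_q = q^{-m} + q^{-m+2} + \cdots + q^m = q^{-m}\,\frac{1-q^{2m+2}}{1-q^2} \; .$$
The last expression shows that $[l+m+1]_q \geq (1-q^2)[l+1]_q[m+1]_q$. Concatenating two words merges at most one pair of alternating factors, and $xy \subset x \ot y$. Hence
\begin{equation}\label{eq.dim}
(1-q^2)\, d(x) d(y) \leq d(xy) \leq d(x) d(y) \; .
\end{equation}
Since $Q_x \ot Q_s$ restricts to $Q_z$ on each $z \subset x \ot s$, the transition probabilities are
\begin{equation}\label{eq.transition}
p_n(x,z) = \sum_{s \,:\, z \subset x \ot s} \mu^{*n}(s) \, \frac{d(z)}{d(x) d(s)} \; .
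\end{equation}

Let $d_1$ be the dimension function of $A_u(I_2)$, which has the same fusion rules and corresponds to $q = 1$. Put $\delta = d_1/d \in \ell^\infty(I)$, so that $0 < \delta(x) < 1$ for $x \neq \eps$. From \eqref{eq.transition} and $\sum_{z \subset x \ot s} d_1(z) = d_1(x) d_1(s)$, we get
\begin{equation}\label{eq.eigen}
P(\delta) = \rho \, \delta \; , \quad\text{where}\quad \rho = \sum_s \mu(s) \delta(s) < 1 \; .
\end{equation}

Finally, when $\G$ acts on a von Neumann algebra, the \emph{spectral subspace} of $r \in I$ is the span of the ranges of all equivariant linear maps from $H_r$ into that algebra. We use the standard fact, valid for every compact quantum group, that the spectral subspaces together span a $\sigma$-weakly dense subspace (see \cite{Po,DRVV}).

\section{Harmonic measure and Poisson boundary of the random walk on $\Irred(\G)$}\label{sec.classical}

Let $(X_n)$ be the Markov chain on $I$. We write $\bP_x$ and $\bE_x$ for probability and expectation when $X_0 = x$. By \eqref{eq.eigen}, $p_n(x,y) \leq \rho^n \delta(x)/\delta(y)$. So every word is visited finitely often, and $|X_n| \to \infty$ almost surely. By \eqref{eq.fusion}, a step erases at most $R$ letters at the end of the word and then appends at most $R$ letters. Therefore $X_n$ converges almost surely to some $X_\infty \in \partial I$.

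Let $\nu_x$ be the law of $X_\infty$ under $\bP_x$. Then $\nu_x(v \, \partial I) = \lim_n p_n(x,vI)$ for all $v \in I$. Since $\nu_\eps = \sum_x \mu^{*n}(x) \nu_x$ for all $n$ and $\mu$ is generating, we have $\nu_x \ll \nu_\eps$ for every $x$.

Keeping a single term in \eqref{eq.transition} and using \eqref{eq.dim}, we find for all $x,z \in I$ that
\begin{equation}\label{eq.lower}
p_n(x,xz) \geq (1-q^2) \, \mu^{*n}(z) \; , \qquad
p_n(\overline{x},z) \geq \frac{\mu^{*n}(xz)}{d(x)^2} \; , \qquad
p_n(zx,z) \geq \frac{\mu^{*n}(\overline{x})}{d(x)^2} \; .
\end{equation}

\begin{proposition}\label{prop.measure}
For $x \in I$ and a Borel set $E \subset \partial I$, we have $\nu_\eps(xE) = 0$ if and only if $\nu_\eps(E) = 0$. The measure $\nu_\eps$ has no atoms. In particular, $\nu_\eps(\partial_0 I) = 1$.
\end{proposition}

\begin{proof}
Sum the first two inequalities of \eqref{eq.lower} over $z \in vI$ and let $n \to \infty$. This gives
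$$\nu_x(xE) \geq (1-q^2) \, \nu_\eps(E) \quad\text{and}\quad \nu_{\overline{x}}(E) \geq d(x)^{-2} \, \nu_\eps(xE)$$
for $E = v \, \partial I$. By additivity and the monotone class theorem, both inequalities hold for all Borel sets $E$. As $\nu_x,\nu_{\overline{x}} \ll \nu_\eps$, the first statement follows.

In particular, $\kappa = (1-q^2) \min \{\nu_\eps(\al \, \partial I), \nu_\eps(\be \, \partial I)\}$ is strictly positive. The measure $\nu_x$ gives mass at least $\kappa$ to each of the disjoint sets $x\al \, \partial I$ and $x\be \, \partial I$. So $\nu_x(\{\xi\}) \leq 1-\kappa$ for all $x \in I$ and $\xi \in \partial I$. By martingale convergence,
$$\nu_{X_n}(\{\xi\}) = \bP_\eps(X_\infty = \xi \mid X_0,\ldots,X_n)$$
tends to $1$ almost surely on the event $\{X_\infty = \xi\}$. This event must therefore be null.
\end{proof}

The next statement is a consequence of \cite{PiWo}. We prove it directly, by the classical method of comparing radial limits with limits along sample paths (see e.g.\ \cite{Mo} for this method on trees).

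\begin{proposition}\label{prop.classical}
If $f \in \ell^\infty(I)$ and $P(f) = f$, there is a bounded Borel function $\Phi$ on $\partial I$ such that $f(x) = \int \Phi \, d\nu_x$ for all $x \in I$.
\end{proposition}

\begin{proof}
We may take $f$ real. The bounded martingale $f(X_n)$ converges almost surely to a limit $L$, and $f(x) = \bE_x(L)$. Put $\Phi(\xi) = \limsup_m f([\xi]_m)$. It suffices to show that $L = \Phi(X_\infty)$ holds $\bP_x$-almost surely, for every $x$.

Let $g(w) = \bE_w(L^2) - f(w)^2$ be the variance of $L$ under $\bP_w$. By the Markov property and martingale convergence, $g(X_n) \to L^2 - L^2 = 0$ almost surely. Since $f(X_k)$ is a conditional expectation of $L$, we have for all $v,w,k$ that
$$p_k(w,v) \, |f(v) - f(w)|^2 \leq \bE_w\bigl(|f(X_k) - f(w)|^2\bigr) \leq g(w) \; .$$
For each of the finitely many $s$ with $|s| \leq R$, choose $k$ with $\mu^{*k}(\overline{s}) > 0$. The last inequality of \eqref{eq.lower} then provides a constant $C$ such that
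$$|f(v) - f(vs)|^2 \leq C \, g(vs) \quad\text{for all } v,s \in I \text{ with } |s| \leq R \; .$$
For $m > |x|$, let $n(m)$ be the first time at which the path begins with $[X_\infty]_m$. A step appends at most $R$ letters, so $X_{n(m)} = [X_\infty]_m \, s$ with $|s| \leq R$, and $n(m) \to \infty$. Thus, along almost every path,
$$|f([X_\infty]_m) - f(X_{n(m)})|^2 \leq C \, g(X_{n(m)}) \to 0 \; ,$$
and $\Phi(X_\infty) = L$.
\end{proof}

\section{Local elements and boundary action for the dual of $A_u(F)$}

The following lemma is all that we need to know about intertwiners.

\begin{lemma}\label{lem.exact}
Let $x,y,z \in I$ with $yz = y \ot z$.
\begin{enumerate}
\item If $|y| > |x|$, the components of $x \ot yz$ are the words $sz = s \ot z$ with $s \subset x \ot y$, and $\deh_{x \ot yz,sz} = \deh_{x \ot y,s} \ot \id$.
\item If $|z| > |x|$, the components of $yz \ot x$ are the words $ys = y \ot s$ with $s \subset z \ot x$, and $\deh_{yz \ot x,ys} = \id \ot \deh_{z \ot x,s}$.
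\end{enumerate}
\end{lemma}

\begin{proof}
If $|y| > |x|$, every $s \subset x \ot y$ ends with the last letter of $y$, so that $sz = s \ot z$. If the isometries $V_s$ decompose $x \ot y$ into irreducibles, the isometries $V_s \ot 1$ therefore decompose $x \ot y \ot z$ into irreducibles. The second statement is symmetric.
\end{proof}

\begin{definition}
An element $a \in \linf$ is \emph{local} if there is a $k$ such that $a_{y \ot z} = a_y \ot 1$ for all finite words $y \ot z$ with $|y| > k$. Its \emph{boundary value} $\partial a$ is the section given by
$$(\partial a)_\xi = a_y \ot 1 \in M_\xi \; , \quad\text{where $y$ is any head of $\xi \in \partial_0 I$ with $|y| > k$.}$$
\end{definition}

The local elements form a unital $*$-algebra $\cB$, on which $\partial$ is a $*$-homomorphism. For $y \neq \eps$, define the $*$-homomorphism
$$\iota_y : \cL(H_y) \to \linf : \iota_y(A)_w = \begin{cases} A \ot 1 & \text{if $y$ is a head of $w$,} \\ 0 & \text{otherwise.} \end{cases}$$
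Whether $y$ is a head of a longer word depends only on the first $|y|+1$ letters of that word. So $\iota_y(A)$ is local. Its boundary value is $A \ot 1$ on $W_y$ and $0$ elsewhere. Let $\cA \subset \cB$ be the unital $*$-algebra generated by all $\iota_y(A)$.

Represent $M_\xi$ on the GNS space of $\om_\xi$, with cyclic vector $\Omega_\xi$. The vector fields $\xi \mapsto (\partial a)_\xi \Omega_\xi$, $a \in \cA$, form a space of countable dimension. They are dense in every fiber, and their inner products are locally constant on $\partial_0 I$. So they define a measurable field of Hilbert spaces. On it, $(M_\xi)$ is a measurable field of factors, generated by the sections $\partial a$. This defines $M$ and its faithful normal state $\om_\infty$.

The sets $W_y$ form a basis for the topology of $\partial_0 I$, so the projections $\partial \iota_y(1) = 1_{W_y}$ generate $\rL^\infty(\partial I,\nu_\eps)$. Hence $\partial \cA$ is $\sigma$-weakly dense in $M$. Also $\partial \cB \subset M$, because $\partial a = \partial \iota_y(a_y)$ on $W_y$ when $a$ is local and $|y|$ is large.

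\begin{lemma}\label{lem.actions}
Formula \eqref{eq.action} defines a normal unital $*$-homomorphism $\be_{\Gh} : M \to \linf \ovt M$. The $\be^\xi_\G$ integrate to a normal unital $*$-homomorphism $\be_\G : M \to M \ovt \rL^\infty(\G)$ satisfying
\begin{equation}\label{eq.compact}
\be_\G \circ \partial\iota_y = (\partial\iota_y \ot \id) \circ \Ad U^y \; .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.exact}(1), the right hand side of \eqref{eq.action} does not change when $y$ is replaced by a longer head. Fix $x,y$ with $|y| > |x|$, and let $c$ be the last letter of $y$. For every word $s$ ending in $c$, the map $z \mapsto sz$ is a Borel isomorphism of $c \, \partial_0 I$ onto $W_s$. By Proposition \ref{prop.measure}, it preserves null sets in both directions. It thus gives an identification
$$M 1_{W_s} = \cL(H_s) \ot M 1_{c \, \partial I} \; ,$$
under which the generating section $\partial\iota_{s \ot u}(A \ot B)$ corresponds to $A \ot \partial\iota_u(B)$. This applies to $y$ and to all $s \subset x \ot y$. Over $\{x\} \times W_y$, formula \eqref{eq.action} now reads
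$$a \mapsto \sum_{s \subset x \ot y} (\deh_{x \ot y,s} \ot \id)(a 1_{W_s}) \; .$$
This is a normal unital $*$-homomorphism, since the $\deh_{x \ot y,s}$ are $*$-homomorphisms and the projections $\deh_{x \ot y,s}(1)$ sum to $1$. We obtain $\be_{\Gh}$ as the direct sum of these maps over $x$ and over a partition of $\partial_0 I$ into sets $W_y$ with $|y| > |x|$.

The action $\be^\xi_\G$ preserves $\om_\xi$, so it is implemented by the unitary $b \Omega_\xi \ot \eta \mapsto \be^\xi_\G(b)(\Omega_\xi \ot \eta)$. For $\xi \in W_y$, it restricts to $\Ad U^y$ on $\cL(H_y) \ot 1$. Hence these unitaries form a measurable field. Their direct integral implements $\be_\G$, and \eqref{eq.compact} holds.
\end{proof}

So $\PI = (\id \ot \om_\infty)\be_{\Gh}$ is a well defined, normal, unital, completely positive map from $M$ to $\linf$. That $\be_{\Gh}$ and $\be_\G$ are actions will come out at the end of the proof.

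\begin{proposition}\label{prop.local}
Let $a \in \cB$ and $x \in I$. Then $b = \deh(a)(p_x \ot 1)$ belongs to $\cL(H_x) \ot \cB$, and
$$(\id \ot \partial)(b) = \be_{\Gh}(\partial a)(p_x \ot 1) \; , \qquad \PI(\partial a)_x = \lim_n P^n(a)_x \; .$$
\end{proposition}

\begin{proof}
Let $k$ be as in the definition of a local element, and let $|y| > |x| + k$. Every $s \subset x \ot y$ has length greater than $k$. For a finite word $y \ot z$, Lemma \ref{lem.exact}(1) thus gives
$$\deh(a)_{x,y \ot z} = \sum_{s \subset x \ot y} \deh_{x \ot y,s}(a_s) \ot 1 = \deh(a)_{x,y} \ot 1 \; .$$
For $y \ot z \in \partial_0 I$, formula \eqref{eq.action} gives the same expression for $\be_{\Gh}(\partial a)_{x,y \ot z}$. This proves the statements about $b$.

By Proposition \ref{prop.measure}, $X_\infty$ almost surely has a head $y$ with $|y| > k$. For large $n$, this $y$ is a head of $X_n$, and then $\psi_{X_n}(a) = \psi_y(a) = \om_{X_\infty}((\partial a)_{X_\infty})$. Taking expectations under $\bP_\eps$, dominated convergence yields $\psi_{\mu^{*n}}(a) \to \om_\infty(\partial a)$. This holds for every local element, in particular for the matrix entries of $b$. So
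$$P^n(a)_x = (\id \ot \psi_{\mu^{*n}})(b) \to (\id \ot \om_\infty \partial)(b) = \PI(\partial a)_x \; ,$$
as required.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

Call $a \in \linf$ \emph{almost harmonic} if $P(a)_x = a_x$ for all but finitely many $x$. Let $\cH$ be the vector space of these elements. The proof has the following steps.
\begin{itemize}
\item Correct every $a \in \cH$ to a harmonic element $\Lambda(a)$, in a way that respects products.
\item Show that $\cH$ is a bimodule over $\cA$. This makes $\PI$ multiplicative.
\item Use matrix units in $\cA$ to write a harmonic element of a spectral subspace in terms of scalar almost harmonic functions. Proposition \ref{prop.classical} then makes $\PI$ surjective.
\end{itemize}

The correction is that of the classical Riesz decomposition.

\begin{lemma}\label{lem.correction}
For $a \in \cH$, the sequence $P^n(a)$ converges in norm to an element $\Lambda(a) \in \poisson$. If $a$, $b$ and $ab$ belong to $\cH$, then $\Lambda(ab) = \Lambda(a) \cdot \Lambda(b)$.
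\end{lemma}

\begin{proof}
Let $J$ be the set of $c \in \linf$ with $\sup_x \|c_x\|/\delta(x) < \infty$. This is a two-sided $*$-ideal that contains the finitely supported elements. A self-adjoint $c \in J$ satisfies $-C\delta \leq c \leq C\delta$ for some $C$, and then $-C\rho^n\delta \leq P^n(c) \leq C\rho^n\delta$ by \eqref{eq.eigen}. So, for every $c \in J$, the series $\sum_n P^n(c)$ converges in norm to an element of $J$.

Taking $c = P(a) - a$, we see that $\Lambda(a)$ exists and lies in $a + J$. It is clearly fixed by $P$. Finally, $\Lambda(a)\Lambda(b) - ab \in J$, whence $P^n(\Lambda(a)\Lambda(b)) - P^n(ab) \to 0$.
\end{proof}

In a free group, the set of reduced words with a given beginning changes by a finite set under a right translation. The next proof uses the analogous property of $\iota_y(A)$.

\begin{lemma}\label{lem.bimodule}
We have $\cA \cH \cA \subset \cH$. In particular, $\cA \subset \cH$.
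\end{lemma}

\begin{proof}
Let $e = \iota_y(A)$, $|w| > |y| + R$ and $|x| \leq R$. We claim that $\deh(e)_{w,x} = e_w \ot 1$. If $w = y \ot z$, Lemma \ref{lem.exact}(2) gives
$$\deh(e)_{w,x} = \sum_{s \subset z \ot x} A \ot \deh_{z \ot x,s}(1) = A \ot 1 \ot 1 \; .$$
If $y$ is not a head of $w$, it is not a head of any component of $w \ot x$, because these components share their first $|y|+1$ letters with $w$. In that case, both sides vanish.

Since $\deh$ is multiplicative, the claim gives $P(ea)_w = e_w P(a)_w$ and $P(ae)_w = P(a)_w e_w$ for all $a \in \linf$ and $|w| > |y| + R$. So $ea$ and $ae$ are almost harmonic whenever $a$ is. The last statement holds because $1 \in \cH$.
\end{proof}

The following observation comes from the proof of surjectivity in \cite{VVV}.

\begin{lemma}\label{lem.spectral}
Let $h$ belong to the spectral subspace of $r \in I$ for the action $\al_\G$. If $y$ is a head of $w \in I$ and $|y| > |r|$, then $h_w \in \cL(H_y) \ot 1$.
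\end{lemma}

\begin{proof}
The representation $\Ad U^w$ on $\cL(H_w)$ is equivalent to $w \ot \overline{w}$. By \eqref{eq.fusion}, this is the direct sum of the $u\overline{u}$, where $u$ runs through the initial segments of $w$. The invariant subspace $\cL(H_y) \ot 1$ is equivalent to $y \ot \overline{y}$ and accounts for those with $|u| \leq |y|$. So $r$ does not occur in the quotient, and every equivariant map $H_r \to \cL(H_w)$ takes values in $\cL(H_y) \ot 1$. It remains to note that $h \mapsto h_w$ is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The statements about $\nu_\eps$ were proved in Section \ref{sec.classical}.

\emph{The map $\PI$ is an injective $*$-homomorphism.} By Proposition \ref{prop.local} and Lemma \ref{lem.bimodule}, $\PI(\partial a) = \Lambda(a)$ for all $a \in \cA$. By Lemma \ref{lem.correction}, $\PI$ thus restricts to a $*$-homomorphism $\partial\cA \to \poisson$. As $\PI$ is normal and $\partial\cA$ is $\sigma$-weakly dense, $\PI$ is a $*$-homomorphism $M \to \poisson$. It is injective, because $\PI(a)_\eps = \om_\infty(a)$ and $\om_\infty$ is faithful. Its range is a von Neumann subalgebra of $\poisson$.

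\emph{The range contains all central harmonic elements.} The function $1_{vI} \in \ell^\infty(I)$ is local, with boundary value $1_{v \, \partial I}$. So Proposition \ref{prop.local} gives $\PI(1_{v \, \partial I})_x = \nu_x(v \, \partial I) \, 1$. By normality and the monotone class theorem, $\PI(\Phi)_x = \bigl(\int \Phi \, d\nu_x\bigr) 1$ for every bounded Borel function $\Phi$ on $\partial I$. Now apply Proposition \ref{prop.classical}.

\emph{The map $\PI$ is surjective.} It suffices to show that $h \in \PI(M)$ whenever $h \in \poisson$ lies in the spectral subspace of some $r \in I$. Let $|y| > |r|$. Choose matrix units $E_{ij}$ in $\cL(H_y)$ and put
$$e_{ij} = \iota_y(E_{ij}) \; , \qquad f_{ij} = \sum_k e_{ki} \, h \, e_{jk} \; ,$$
with products taken in $\linf$. By Lemma \ref{lem.bimodule}, $f_{ij} \in \cH$. If $y$ is a head of $w$, then $h_w = A \ot 1$ for some matrix $A$ by Lemma \ref{lem.spectral}, and $(f_{ij})_w$ is the scalar $A_{ij}$. At all other words, $f_{ij}$ vanishes. Thus $f_{ij} \in \ell^\infty(I)$ and $h \, \iota_y(1) = \sum_{i,j} f_{ij} e_{ij}$. All products in this identity lie in $\cH$, so Lemma \ref{lem.correction} turns it into
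$$h \cdot \PI(1_{W_y}) = \sum_{i,j} \Lambda(f_{ij}) \cdot \PI(\partial e_{ij}) \; .$$
Each $\Lambda(f_{ij})$ is a harmonic element of $\ell^\infty(I)$, so the right hand side belongs to $\PI(M)$. Summing over a partition of $\partial_0 I$ into sets $W_y$ with $|y| > |r|$, we get $h \in \PI(M)$.

\emph{Equivariance.} With $a,x,b$ as in Proposition \ref{prop.local}, we have $\deh(P^n(a))(p_x \ot 1) = (\id \ot P^n)(b)$. Letting $n \to \infty$, that proposition gives
$$\deh(\PI(\partial a))(p_x \ot 1) = (\id \ot \PI\partial)(b) = (\id \ot \PI)\bigl(\be_{\Gh}(\partial a)\bigr)(p_x \ot 1) \; .$$
By normality, $\al_{\Gh} \circ \PI = (\id \ot \PI) \circ \be_{\Gh}$.

Next, $\Ad \bV \circ \iota_y = (\iota_y \ot \id) \circ \Ad U^y$, and $P$ commutes with $\Ad \bV$. Therefore $\al_\G \circ \Lambda\iota_y = (\Lambda\iota_y \ot \id) \circ \Ad U^y$. By \eqref{eq.compact}, the normal $*$-homomorphisms $\al_\G \circ \PI$ and $(\PI \ot \id) \circ \be_\G$ agree on the generators $\partial\iota_y(A)$, and hence on $M$.

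So the $*$-isomorphism $\PI$ carries $\be_{\Gh}$ and $\be_\G$ to the actions $\al_{\Gh}$ and $\al_\G$. In particular, $\be_{\Gh}$ and $\be_\G$ are actions.
\end{proof}

\end{document}
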